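\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\PGL}{\mathrm{PGL}_2(\C)}

\title{Birational structures, projective manifolds and complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product of any projective manifold of dimension $k$ with any complex torus of dimension at least $k$ carries a birational structure. Among simply connected compact K\"ahler manifolds, this property characterizes the projective ones.
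\end{abstract}

\maketitle

\section{Introduction}

A {\bf birational structure} on a complex manifold $X$ is an atlas of open embeddings $\phi_i:U_i\to Y_i$ into smooth projective rational varieties, such that the maps $\phi_i\circ\phi_j^{-1}$ are locally restrictions of birational maps $Y_j\dashrightarrow Y_i$ (see \cite{Dloussky,ZhaoInoue}). Its holonomy takes values in the Cremona group $\mathrm{Bir}(\PP^n)$. Complex affine and projective structures are special cases, and on compact surfaces these are classified in \cite{KO,Klingler}.

The first problem is to decide which compact complex manifolds carry a birational structure. Dloussky conjectured in \cite{Dloussky} that all non-K\"ahler surfaces do, and proved it for families of Kato surfaces. Zhao proved uniqueness on Inoue surfaces \cite{ZhaoInoue}, and studied the compact quotients of open subsets of projective surfaces by groups of birational maps \cite{ZhaoKleinian}. These works concern surfaces, and we know of no general existence theorem in higher dimension. The obvious examples there, such as rational varieties, tori and locally symmetric varieties, are very special. So are the K\"ahler manifolds with a classical geometric structure: a compact K\"ahler manifold with $c_1=0$ and a holomorphic Cartan geometry is covered by a torus \cite{BM,Dumitrescu}.

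In this paper we solve the existence problem for all projective manifolds, up to a torus factor. It turns out that no obstruction remains. All manifolds are assumed to be connected.

\begin{THM}\label{T:main}
Let $Z$ be a projective manifold of dimension $k\ge1$, and let $m\ge k$. There exist a smooth projective rational variety $Y$, an algebraic action of the additive group $\C^m$ on $Y$, and an equivariant \'etale morphism
$$\Psi:\C^m\times Z\to Y,$$
where $\C^m$ acts on the source by translations of the first factor. Consequently:
\begin{enumerate}
\item for every complex torus $T$ of dimension $m$, the product $T\times Z$ has a birational structure, with all charts in $Y$ and all coordinate changes in $\mathrm{Aut}(Y)$;
\item if $m>k$, one can choose $Y$ containing an open subset biholomorphic to the product of $Z$ with a ball.
\end{enumerate}
\end{THM}

For instance, if $\Gamma$ is the fundamental group of a projective manifold, hence of a projective surface, then $\Gamma\times\Z^4$ is the fundamental group of a projective fourfold with a birational structure. In the simply connected K\"ahler case, the theorem has a converse.

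\begin{THM}\label{T:converse}
Let $Z$ be a simply connected compact K\"ahler manifold of dimension $k\geq1$. Then $Z$ has a birational structure if, and only if, it is rational. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item $Z$ is projective,
\item $T\times Z$ has a birational structure for every complex torus $T$ of dimension at least $k$,
\item $W\times Z$ has a birational structure for some complex manifold $W$.
\end{enumerate}
\end{THM}

Thus the product of a two-dimensional torus with a K3 surface has a birational structure exactly when the K3 surface is projective. In particular, the theorem on Cartan geometries quoted above has no birational analogue. Since projective and non-projective K3 surfaces are both dense in any Kuranishi family, the existence of a birational structure is neither open nor closed under deformation.

Our last result shows that, among curves, only the elliptic ones can play the role of the torus.

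\begin{THM}\label{T:curves}
Let $Z$ be a simply connected projective manifold with no nonzero holomorphic vector field, and let $C$ be a compact Riemann surface of genus different from $1$. Then $C\times Z$ has a birational structure if, and only if, $\PP^1\times Z$ is rational.
\end{THM}

The proof of Theorem \ref{T:main} starts from an affine structure with poles on $T\times Z$. Its flat coordinates are $x$ and $t+a$, where $x$ is given by a branched covering $Z\to\PP^k$, $t$ is the linear coordinate of $T$, and $a$ is a vector of rational functions on $Z$. If the poles of $a$ along the discriminant are deep enough, then birational changes of coordinates remove all the singularities. The mechanism is Newton's approximation modulo a power of a Jacobian, familiar from Hensel's lemma and Tougeron's implicit function theorem \cite{Tougeron}. For $k=m=1$, the local models belong to the theory of surfaces with an additive group action and multiple fibres, studied by Fieseler \cite{Fieseler}.

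Section \ref{S:fields} translates birational structures into fields of meromorphic functions and gives first examples. Section \ref{S:construction} contains the proof of Theorem \ref{T:main}. Section \ref{S:obstructions} is devoted to obstructions, and proves Theorems \ref{T:converse} and \ref{T:curves}.

\section{Birational structures and fields of meromorphic functions}\label{S:fields}

We write $\Mer(M)$ for the field of meromorphic functions on a complex manifold $M$. All subfields contain $\C$, and all derivations are $\C$-linear.

\subsection{The field of a birational structure}

Let $M$ have dimension $n$, and let $K\subset\Mer(M)$ be a purely transcendental extension of $\C$ of transcendence degree $n$. We say that $K$ is {\bf \'etale at} $p\in M$ if it is generated by finitely many functions which are holomorphic at $p$ and whose differentials span $T_p^*M$. We say that $K$ is {\bf \'etale} if this holds at every point.

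Let $X$ have a birational structure. The fields $\phi_i^*\C(Y_i)$ agree on overlaps, so they form a locally constant subsheaf of the sheaf of meromorphic functions. This subsheaf is constant on the universal cover $\widetilde X$, and its sections form a field
$$K\subset\Mer(\widetilde X),\qquad K\simeq\C(\PP^n),$$
invariant under $\pi_1(X)$. This field is \'etale: at a point of a chart $\phi_i$, use generators of the ring of an affine neighborhood of its image in $Y_i$.

The next lemma deals with trivial holonomy. It is a standard application of the purity of the branch locus.

\begin{lemma}\label{L:compact}
If a compact complex manifold $M$ has an \'etale field $K\subset\Mer(M)$, then $M$ is bimeromorphic to $\PP^n$.
\end{lemma}

\begin{proof}
An isomorphism $K\simeq\C(\PP^n)$ defines a meromorphic map $D:M\dashrightarrow\PP^n$. Near any point, $D$ is an embedding into an affine model of $K$, followed by a birational map. So every point has a neighborhood on a dense open subset of which $D$ is injective. This property persists after composing $D$ with a modification $M'\to M$.

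The manifold $M$ is Moishezon, and $\Mer(M)$ is a finite extension of $K$. Let $N$ be the normalization of $\PP^n$ in $\Mer(M)$, and let $M'$ be a projective manifold with bimeromorphic morphisms to $M$ and to $N$ (see \cite{Moishezon}).

Assume that $\Mer(M)\neq K$. Since $\PP^n$ is simply connected, purity shows that $N\to\PP^n$ is ramified along a divisor. Over a general point of this divisor, $M'\to N$ is an isomorphism, and the map $M'\to\PP^n$ reads $(s_1,\ldots,s_n)\mapsto(s_1^r,s_2,\ldots,s_n)$ with $r\ge2$. Such a map is not injective on any dense open subset of a polydisc centered at $0$, a contradiction.
\end{proof}

Conversely, \'etale fields produce charts by normalization.

\begin{lemma}\label{L:normalization}
Let $M$ be a smooth irreducible algebraic variety, $Y_0\subset\PP^r$ an irreducible variety of the same dimension, and $\Phi:M\to Y_0$ a morphism which is an immersion into $\PP^r$, meaning that its differential is everywhere injective. Then $\Phi$ lifts to an \'etale morphism from $M$ to the smooth locus of the normalization of $Y_0$.
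\end{lemma}

\begin{proof}
Since $\Phi$ is dominant and $M$ is normal, the lift exists. At $p\in M$, the map $\Phi$ identifies the analytic germ $(M,p)$ with a smooth germ of dimension $\dim Y_0$ contained in $Y_0$. This is an irreducible component of the analytic germ $(Y_0,\Phi(p))$. The normalization of $(Y_0,\Phi(p))$ is the disjoint union of the normalizations of its components, and a smooth component is unchanged. The lift is therefore a local biholomorphism at $p$.
\end{proof}

\subsection{Equivariant maps and abelian coverings}

All our structures will be obtained in the following way.

\begin{lemma}\label{L:lattice}
Let $Y$ be a smooth projective rational variety and $\Psi:\C^m\times Z\to Y$ a local biholomorphism. Assume that for each $\lambda\in\C^m$ there is a birational map $g_\lambda$ of $Y$ with $\Psi(t+\lambda,z)=g_\lambda(\Psi(t,z))$. Then $T\times Z$ has a birational structure for every complex torus $T=\C^m/\Lambda$.
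\end{lemma}

\begin{proof}
Compose $\Psi$ with local sections of the covering $\C^m\times Z\to T\times Z$, defined on small open sets. The coordinate changes are locally of the form $g_\lambda$, with $\lambda\in\Lambda$.
\end{proof}

When $Z$ has enough symmetries, such a map is given by a finite quotient.

\begin{prop}\label{P:abelian}
Let $Z$ be a projective manifold and $G\subset\mathrm{Aut}(Z)$ a finite abelian group generated by $m$ elements. If $Z/G$ is rational, then $T\times Z$ has a birational structure for every complex torus $T$ of dimension $m$.
\end{prop}

\begin{proof}
Choose an embedding $(\chi_1,\ldots,\chi_m):G\to(\C^*)^m$. The diagonal action of $G$ on $(\C^*)^m\times Z$ is free. Hence the quotient $Y^\circ$ is smooth and quasi-projective, and it inherits an action of $(\C^*)^m$.

By the normal basis theorem, there are nonzero $b_i\in\C(Z)$ with $b_i\circ g=\chi_i(g)b_i$ for all $g\in G$. If $s_1,\ldots,s_m$ are the coordinates of $(\C^*)^m$, then
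$$\C(Y^\circ)=\C(Z)^G(s_1/b_1,\ldots,s_m/b_m),$$
so $Y^\circ$ is rational. We apply Lemma \ref{L:lattice} to a smooth projective compactification of $Y^\circ$ and to the map sending $(t,z)$ to the class of $(e^{t_1},\ldots,e^{t_m},z)$.
\end{proof}

This already gives a threefold with $c_1=0$ which has a birational structure and is not covered by a torus: the product of an elliptic curve with a double plane branched along a smooth sextic. A general projective manifold has no symmetries, and requires another construction.

\section{Products of projective manifolds with tori}\label{S:construction}

We begin with the simplest local case. On $\C^2$ with coordinates $(t,s)$, put $x=s^2$. The field $\C(x,t)$ is not \'etale along $s=0$. Now replace $t$ by $u=t+1/s$. The field $\C(x,u)$ is still rational and invariant under translations of $t$, but it contains
$$xu=s+s^2t\qquad\text{and}\qquad\frac{xu^2-1}{xu}=t\,\frac{2+st}{1+st},$$
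which are local coordinates at every point of $s=0$. The pole has absorbed the ramification. We shall do the same for an arbitrary branched covering.

\subsection{A branched covering and its discriminant}

Let $Z$ be a projective manifold of dimension $k\ge1$. Choose a finite surjective morphism $f:Z\to\PP^k$ of degree $d\ge2$, and put $\Lb=f^*\Ol(1)$. We regard $\C(\PP^k)$ as a subfield of $\C(Z)$, and homogeneous forms as sections of powers of $\Lb$. For a nonzero linear form $\ell$, set
$$U_\ell=\{\ell\neq0\}\subset\PP^k,\qquad Z_\ell=f^{-1}(U_\ell),\qquad A_\ell=\Ol(U_\ell),\qquad B_\ell=\Ol(Z_\ell).$$
The ring $B_\ell$ is the integral closure of $A_\ell$ in $\C(Z)$. It is the increasing union of the spaces $H^0(Z,\Lb^\nu)/\ell^\nu$.

We can therefore choose $e\geq1$ and $w\in H^0(Z,\Lb^e)$ such that $w_\ell=w/\ell^e$ is a primitive element of $\C(Z)$ over $\C(\PP^k)$. This condition does not depend on $\ell$. Let $P_\ell$ be the minimal polynomial of $w_\ell$; it is monic of degree $d$, with coefficients in $A_\ell$. Let $c_\ell\in A_\ell$ be its discriminant, and put $\delta=ed(d-1)$. Then $c_{\ell'}=(\ell/\ell')^\delta c_\ell$, so that
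$$c_\ell=c/\ell^\delta$$
for a nonzero form $c$ of degree $\delta$. We use three classical properties of the discriminant:
\begin{enumerate}
\item[(a)] $c_\ell B_\ell\subset A_\ell[w_\ell]$;
\item[(b)] $c_\ell=P_\ell'(w_\ell)\,G_\ell(w_\ell)$ for a polynomial $G_\ell$ with coefficients in $A_\ell$;
\item[(c)] $f$ is \'etale over $\{c\neq0\}$.
\end{enumerate}
Property (a) is Cramer's rule for the trace form in the basis $1,w_\ell,\ldots,w_\ell^{d-1}$. Property (b) holds because $c_\ell$ belongs to the ideal generated by $P_\ell$ and $P_\ell'$. Property (c) follows from the other two.

\subsection{An \'etale field on $\C^m\times Z$}

Since $m\geq k$, we can choose nonzero linear forms $\ell_1,\ldots,\ell_m$ with no common zero on the hypersurface $\{c=0\}$. If $m>k$, we choose them with no common zero on $\PP^k$. Put $\mu=3\delta-e>0$, and denote by $t_1,\ldots,t_m$ the coordinates of $\C^m$. We define rational functions on $\C^m\times Z$ by
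\begin{equation}\label{eq:u}
u_i=t_i+\frac{w\,\ell_i^{\mu}}{c^3},\qquad i=1,\ldots,m,
\end{equation}
and we set
$$K=\C(\PP^k)(u_1,\ldots,u_m).$$
The $u_i$ are algebraically independent over $\C(Z)$. So $K$ is purely transcendental, of transcendence degree $m+k$. A translation of $\C^m$ adds constants to the $u_i$, hence preserves $K$.

For each nonzero linear form $\ell$, let
$$K_\ell=K\cap B_\ell[t_1,\ldots,t_m]$$
be the ring of elements of $K$ that are regular on $\C^m\times Z_\ell$. It contains $A_\ell$ and the functions $c_\ell^3u_i$, so its fraction field is $K$. The following lemma is the main step.

\begin{lemma}\label{L:approximation}
Let $\ell=\ell_j$ for some $j$. Then every element of $B_\ell[t_1,\ldots,t_m]$ is congruent modulo $c_\ell^2$ to an element of $K_\ell$. Moreover, every element of $B_\ell$ is the restriction to $\{t=0\}$ of an element of $K_\ell$.
\end{lemma}

\begin{proof}
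In this proof we drop the index $\ell$ from $A,B,c,w,P,G$, and write $B[t]$ for $B[t_1,\ldots,t_m]$. Formula (\ref{eq:u}) becomes
$$u_j=t_j+\frac{w}{c^3},\qquad u_i=t_i+h_i\frac{w}{c^3},\qquad\text{where}\quad h_i=(\ell_i/\ell_j)^\mu\in A.$$
Put $\varepsilon=c^3t_j$. Then $w+\varepsilon=c^3u_j$ belongs to $K$.

Let $y\in B$. By (a), we have $cy=Q(w)$ for a polynomial $Q$ with coefficients in $A$. The function $\tilde y=Q(w+\varepsilon)/c$ belongs to $K$. Since $Q(w+\varepsilon)-Q(w)\in\varepsilon B[t]$, we get
\begin{equation}\label{eq:y}
\tilde y\in y+c^2t_j\,B[t].
\end{equation}
So $\tilde y\in K_\ell$ is congruent to $y$ modulo $c^2$, and it restricts to $y$ on $\{t=0\}$.

Next, we use $P(w)=0$. Taylor's formula and (b) give
$$P(w+\varepsilon)\,G(w+\varepsilon)\in\varepsilon P'(w)G(w)+\varepsilon^2B[t]=c^4t_j+c^6t_j^2B[t].$$
Hence the function $\tau=P(w+\varepsilon)G(w+\varepsilon)/c^4$, which belongs to $K$, satisfies
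\begin{equation}\label{eq:tau}
\tau\in t_j+c^2B[t].
\end{equation}
Finally, for $i\neq j$, we have
\begin{equation}\label{eq:ti}
u_i-h_iu_j+h_i\tau=t_i+h_i(\tau-t_j)\in t_i+c^2B[t],
\end{equation}
and the left-hand side belongs to $K$.

By (\ref{eq:y}), (\ref{eq:tau}) and (\ref{eq:ti}), the image of the ring $K_\ell$ in $B[t]/(c^2)$ contains the image of $B$ and all the $t_i$. It is therefore the whole quotient.
\end{proof}

\begin{lemma}\label{L:etale}
For every $p\in\C^m\times Z$, there is a nonzero linear form $\ell$ such that $p\in\C^m\times Z_\ell$ and the differentials of the elements of $K_\ell$ span the cotangent space at $p$.
\end{lemma}

\begin{proof}
Write $p=(t,z)$, and distinguish two cases.

First case: $c(f(z))\neq0$. Take any $\ell$ with $z\in Z_\ell$. By (c), the differentials of the elements of $A_\ell$ span $T_z^*Z$. Modulo $T_z^*Z$, the differential of $c_\ell^3u_i$ at $p$ is $c_\ell(z)^3dt_i$, and $c_\ell(z)\neq0$.

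Second case: $c(f(z))=0$. By the choice of the linear forms, $z\in Z_\ell$ for some $\ell=\ell_j$. Since $c_\ell$ vanishes at $p$, two regular functions congruent modulo $c_\ell^2$ have the same differential at $p$. By Lemma \ref{L:approximation}, the differential at $p$ of any regular function on the affine variety $\C^m\times Z_\ell$ is thus the differential of an element of $K_\ell$.
\end{proof}

It remains to gather these local charts into a single variety.

\begin{proof}[Proof of Theorem \ref{T:main}]
For finitely many regular functions, the condition that their differentials span the cotangent space is Zariski open. By Lemma \ref{L:etale} and quasi-compactness, there are a finite set $S$ of nonzero linear forms and finite subsets $F_\ell\subset K_\ell$, $\ell\in S$, with the following property: every point $p$ lies in some $\C^m\times Z_\ell$, with $\ell\in S$, such that the differentials of the elements of $F_\ell$ span the cotangent space at $p$.

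We enlarge these sets so that $S$ contains $\ell_1,\ldots,\ell_m$, and so that each $F_\ell$ contains $1$ and generates the field $K$. By the last assertion of Lemma \ref{L:approximation}, we may also assume that the restrictions to $\{t=0\}$ of the elements of $F_{\ell_j}$ generate the algebra $B_{\ell_j}$.

For $\nu$ large, all the products $\ell^\nu g$, with $\ell\in S$ and $g\in F_\ell$, belong to
$$\C[t_1,\ldots,t_m]\otimes H^0(Z,\Lb^\nu).$$
Let $V$ be the vector space spanned by these sections and all their translates under $\C^m$. It has finite dimension, because translations do not increase the degree in $t$. The group $\C^m$ acts algebraically on it.

The linear system $V$ has no base point, since it contains the sections $\ell^\nu$, $\ell\in S$. So it defines an equivariant morphism
$$\Phi:\C^m\times Z\to\PP(V^*).$$
Over $\C^m\times Z_\ell$, the elements of $F_\ell$ are pull-backs by $\Phi$ of affine coordinate functions. Hence $\Phi$ is an immersion.

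Let $Y_0$ be the Zariski closure of the image of $\Phi$. As $K$ is invariant under translations and contains $\C(\PP^k)$, all ratios of elements of $V$ belong to $K$. These ratios generate $K$. Therefore $Y_0$ is rational, of dimension $m+k$.

The action of $\C^m$ on $Y_0$ lifts to the normalization. It then lifts to a functorial resolution $Y$ of the normalization, which is projective and is an isomorphism over the smooth locus \cite[Chapter 3]{Kollar}. By Lemma \ref{L:normalization}, $\Phi$ lifts to an \'etale morphism $\Psi:\C^m\times Z\to Y$. This morphism is equivariant on a dense open set, hence everywhere. Item (1) now follows from Lemma \ref{L:lattice} and its proof.

Assume $m>k$, and suppose that $\Phi(0,z)=\Phi(0,z')$. Choose $j$ with $z\in Z_{\ell_j}$. Since $\ell_j^\nu\in V$, we also have $z'\in Z_{\ell_j}$. All elements of $F_{\ell_j}$ take the same value at $(0,z)$ and $(0,z')$, so all elements of $B_{\ell_j}$ take the same value at $z$ and $z'$. Hence $z=z'$. The local biholomorphism $\Psi$ is thus injective on the compact set $\{0\}\times Z$, and therefore on a neighborhood of it. This proves (2).
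\end{proof}

\section{Obstructions, and products with curves}\label{S:obstructions}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Recall that a compact K\"ahler manifold of dimension $k$ with $k$ algebraically independent meromorphic functions is projective \cite{Moishezon}. If $Z$ has a birational structure, then its field lies in $\Mer(Z)$, and $Z$ is rational by Lemma \ref{L:compact}. Conversely, a smooth projective rational variety has a birational structure with a single chart.

Theorem \ref{T:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Assume (3), and let $K\subset\Mer(\widetilde W\times Z)$ be the field of the structure. Fix a point $p=(q,z)$. The elements of $K$ that are holomorphic at $p$ restrict to meromorphic functions on $\{q\}\times Z$, and the differentials of these restrictions span $T_z^*Z$. So $k$ of them are algebraically independent, and $Z$ is projective.
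\end{proof}

By the Beauville--Bogomolov decomposition \cite{Beauville}, a compact K\"ahler manifold with vanishing real first Chern class has a finite \'etale cover $T\times Z$, with $T$ a torus and $Z$ simply connected with trivial canonical bundle. Birational structures lift to \'etale covers, and such a $Z$ is not rational if it has positive dimension. We obtain:

\begin{cor}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$, with a finite \'etale cover $T\times Z$ as above, and assume $\dim Z>0$. If $X$ has a birational structure, then $Z$ is projective and $\dim T>0$. If $Z$ is projective and $\dim T\geq\dim Z$, then $T\times Z$ has a birational structure.
\end{cor}

We turn to Theorem \ref{T:curves}. Let $Z$ be a projective manifold of dimension $k$, and let $\D$ be the unit disc, with coordinate $t$. Put $F=\Mer(\D)$ and $R=\C(Z)$. These subfields of $\Mer(\D\times Z)$ are linearly disjoint over $\C$. For a subfield $E\subset F$, we write $ER$ for the field generated by $E$ and $R$. Every derivation of $F$ extends uniquely to a derivation of $FR$ vanishing on $R$, which we denote by the same symbol. These derivations are purely algebraic, and need not be multiples of $d/dt$.

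\begin{lemma}\label{L:definition}
Let $y\in\Mer(\D\times Z)$. Then $y\in FR$, and there is a smallest subfield $E_y\subset F$ such that $y\in E_yR$. This field is finitely generated, and every derivation of $F$ that kills $y$ vanishes on $E_y$.
\end{lemma}

\begin{proof}
Let $r_1,r_2,\ldots$ be a basis of the vector space $\Ol(U)$, where $U\subset Z$ is a nonempty affine open set. Consider the $F$-vector space
$$\Sigma_N=\Big\{(a,b)\in F^N\times F^N\ ;\ \sum a_ir_i=y\sum b_ir_i\Big\}.$$

For all but countably many $t$, the function $y(t,\cdot)$ is a rational function on $Z$. So there is an $N$ such that, for uncountably many $t$, it is a quotient of two linear combinations of $r_1,\ldots,r_N$. Choose a countable dense set of points $z\in U$ such that $\D\times\{z\}$ is not contained in the polar set of $y$. Evaluation at these points defines $\Sigma_N$ by countably many linear equations with coefficients in $F$. Each minor of size $2N$ of this system vanishes for uncountably many $t$, hence identically. So $\Sigma_N\neq0$, and $y\in FR$.

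Let $E_y$ be generated by the entries of the reduced echelon basis of $\Sigma_N$. Then $y\in E_yR$. If $y\in ER$, then $\Sigma_N$ is defined over $E$, because $F$ and $ER$ are linearly disjoint over $E$. Hence $E_y\subset E$.

Finally, if $\partial y=0$, then $\partial$ preserves $\Sigma_N$. It sends each vector of the reduced echelon basis to a vector of $\Sigma_N$ whose pivot entries vanish, that is, to zero.
\end{proof}

\begin{lemma}\label{L:poles}
Let $H\subset\D\times Z$ be an irreducible hypersurface which is not a fibre $\{t\}\times Z$, and let $\partial$ be a derivation of $F$. If $y\in FR$ has no pole along $H$, then neither has $\partial y$.
\end{lemma}

\begin{proof}
Choose an affine open set $U\subset Z$ such that $H$ meets $\D\times U$. The ring $A=F\otimes_\C\Ol(U)$ is regular of dimension $k$, is preserved by $\partial$, and has fraction field $FR$. The order of vanishing along $H$ is zero on $F^*$ and nonnegative on $A$. Let $\mathfrak p\subset A$ be the prime ideal of functions vanishing on $H$. If $\mathfrak p=0$, no element of $FR$ has a pole along $H$, and we are done.

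Assume $\mathfrak p\neq0$. At a general point of $H$, the function $t$ and $k-1$ suitable elements of $\Ol(U)$ are local coordinates on $H$. These $k-1$ elements are algebraically independent over $F$ in $A/\mathfrak p$, so $\mathfrak p$ has height one. Then $A_{\mathfrak p}$ is a discrete valuation ring, and it coincides with the ring of functions without pole along $H$. As a localization of $A$, it is preserved by $\partial$.
\end{proof}

These two lemmas show that an \'etale field on $\D\times Z$ comes from an algebraic curve.

\begin{prop}\label{P:curve}
Assume that $Z$ has no nonzero holomorphic vector field, and let $K\subset\Mer(\D\times Z)$ be an \'etale field. Then the smallest subfield $E\subset F$ such that $K\subset ER$ is finitely generated, of transcendence degree one.
\end{prop}

\begin{proof}
Write $K=\C(x_1,\ldots,x_n)$, with $n=k+1$. By Lemma \ref{L:definition}, the field $E$ exists and is generated by the $E_{x_i}$. Since $K\not\subset R$, its transcendence degree is at least one.

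Let $\partial$ be a derivation of $F$. As $K$ is \'etale, the $dx_i$ are linearly independent at a general point. So there is a unique meromorphic vector field $v$ on $\D\times Z$ with $v(x_i)=\partial x_i$ for all $i$. Then $v(y)=\partial y$ for all $y\in K$.

Near any point, choose local coordinates $y_1,\ldots,y_n$ belonging to $K$. In these coordinates,
$$v=\sum_{i=1}^n(\partial y_i)\frac{\partial}{\partial y_i}.$$
By Lemma \ref{L:poles}, the polar set of $v$ is a union of fibres $\{t\}\times Z$. On any other fibre, the component of $v$ tangent to $Z$ vanishes by assumption, and its component along $\D$ is constant. Hence $v=\alpha\,d/dt$ for some $\alpha\in F$.

The derivation $\partial-\alpha\,d/dt$ kills all the $x_i$. By Lemma \ref{L:definition}, it vanishes on $E$. Now every derivation from $E$ to $F$ extends to $F$, since the characteristic is zero. So the derivations from $E$ to $F$ form an $F$-vector space of dimension at most one. This dimension is the transcendence degree of $E$.
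\end{proof}

\begin{proof}[Proof of Theorem \ref{T:curves}]
If $\PP^1\times Z$ is rational, then any projective structure on $C$ gives a birational structure on $C\times Z$, with charts in $\PP^1\times Z$.

Conversely, assume that $C\times Z$ has a birational structure. If $C=\PP^1$, we apply Lemma \ref{L:compact}. So let $C=\D/\Gamma$ have genus at least two, and let $K\subset\Mer(\D\times Z)$ be the field of the structure.

The field $E$ of Proposition \ref{P:curve} is invariant under $\Gamma$, by minimality. It is the function field of a smooth projective curve $C_0$. The inclusion $E\subset F$ gives a nonconstant holomorphic map $\beta:\D\to C_0$, equivariant for a homomorphism $\rho:\Gamma\to\mathrm{Aut}(C_0)$. We now regard $K$ as a subfield of $ER=\C(C_0\times Z)$, invariant under $\rho(\Gamma)$.

The map $\beta\times\mathrm{id}$ is open. Hence a rational function on $C_0\times Z$ whose pull-back is holomorphic at $(t,z)$ is bounded near $(\beta(t),z)$, and so is regular there. Apply this to generators of $K$ whose differentials span the cotangent space at $(t,z)$. We find that $\beta$ is a local biholomorphism, and that $K$ is \'etale at every point of $\beta(\D)\times Z$.

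We claim that $C_0=\PP^1$ and that $\rho(\Gamma)$ is Zariski dense in $\PGL$. First, $\rho(\Gamma)$ is infinite. Otherwise $K$ would be an \'etale field on $C'\times Z$, for a finite \'etale cover $C'$ of $C$, contradicting Lemma \ref{L:compact}. So $C_0$ is rational or elliptic.

If the claim fails, then there is a meromorphic $1$-form $\eta$ without zeros on $C_0$ which is preserved, up to constant factors, by a subgroup of finite index of $\Gamma$. Indeed, on an elliptic curve we take a nonzero holomorphic form. On $\PP^1$, the identity component of a proper algebraic subgroup of $\PGL$ fixes a point, and we take the differential of an affine coordinate with its pole at this point. Then $\beta^*\eta$ descends to a finite \'etale cover $C'$ of $C$, as a meromorphic section without zeros of the canonical bundle twisted by a flat line bundle. This line bundle has positive degree, a contradiction. The claim is proved.

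The stabilizer of $K$ in $\PGL$ is Zariski closed. To see this, consider the generically finite map $D:\PP^1\times Z\dashrightarrow\PP^n$ defined by $K$. Let $\Sigma\subset(\PP^1\times Z)^2$ be the closure of the fibre product of $D$ with itself, taken over a dense open set above which $D$ is finite and \'etale. The subvariety $\Sigma$ depends only on $K$. Conversely, $K$ consists of the functions whose two pull-backs to $\Sigma$ agree. So the stabilizer of $K$ is the stabilizer of $\Sigma$ for the diagonal action, which is closed.

It follows that $K$ is invariant under $\PGL$. This group is transitive on $\PP^1$, so $K$ is \'etale on the whole of $\PP^1\times Z$. By Lemma \ref{L:compact}, this variety is rational.
\end{proof}

We have not determined the least dimension of the torus in Theorem \ref{T:main}. In particular, we do not know whether an elliptic curve suffices for every projective K3 surface. Nor do we know whether the rational variety $Y$ can be replaced by $\PP^{m+k}$ as the target of the charts, with birational coordinate changes. The classification of projective manifolds carrying a birational structure without a torus factor is not settled here.

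\end{document}
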